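\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}} \newcommand{\N}{\mathbb{N}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}} \newcommand{\cC}{\mathcal{C}} \newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cN}{\mathcal{N}} \newcommand{\cT}{\mathcal{T}}
\newcommand{\PR}{\mathcal{P}} \newcommand{\sq}{\mathfrak{s}}
\newcommand{\qq}[1]{\underline{#1}}
\newcommand{\SC}{SC^\infty} \newcommand{\iSC}{\underline{SC}^\infty}
\newcommand{\Gr}{\mathrm{Gr}} \newcommand{\SMan}{\mathrm{SMan}} \newcommand{\Man}{\mathrm{Man}}
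\newcommand{\Hom}{\mathrm{Hom}} \newcommand{\Id}{\mathrm{Id}} \newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ev}{\mathrm{ev}} \newcommand{\Ev}{\mathrm{Ev}} \newcommand{\nil}{\mathrm{nil}}
\newcommand{\lpc}{\mathrm{lpc}} \newcommand{\en}{\mathrm{end}}
\newcommand{\tL}{{\textstyle\bigwedge}} \newcommand{\0}{{\overline{0}}}

\title{Supermanifolds of Morphisms with non-compact Domain\\ and the Exponential Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ and $Y$ be finite-dimensional supermanifolds with underlying manifolds $M$ and $N$. We determine exactly when the inner Hom object $\iSC(X,Y)$ exists in the Molotkov--Sachse category of convenient supermanifolds. This happens if and only if the space of continuous maps $M\to N$, with the locally path-connected refinement of the compact-open topology, has the homotopy type of a CW complex. In that case $\iSC(X,Y)$ is a Fr\'echet supermanifold, no locally affine charts are needed, and the exponential law holds for all parameter supermanifolds. The criterion is satisfied for every $Y$ precisely when $M$ is of type FP, which includes all manifolds of finite homotopy type. It is satisfied for every connected $X$ precisely when $N$ is aspherical. The charts are obtained from Cartan's development by a non-linear version of Pe\l czy\'nski's decomposition method.

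\bigskip\noindent
\textit{Key words:} supergeometry, mapping spaces, exponential law, Fr\'echet manifolds, finiteness conditions
\end{abstract}

\section{Introduction}

In many field theories with fermions, a configuration is a morphism $X\to Y$ of finite-dimensional supermanifolds, and variational calculus takes place on the space of all such morphisms. The manifold $M$ underlying $X$ plays the role of spacetime and is rarely compact. A framework for such infinite-dimensional spaces was set up by Molotkov (\cite{Mol}) and developed by Sachse (\cite{Sa1}, \cite{Sa2}); see also \cite{SW} and \cite{Sch}. It provides a candidate for the space of morphisms, the functor $\iSC(X,Y)$. It also prescribes the property that a supermanifold structure on this functor ought to have, namely the exponential law
\begin{align}\label{EqExp}
\SC(S,\iSC(X,Y))\cong\SC(S\times X,Y)\qquad\text{for all supermanifolds }S.
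\end{align}

Hanisch (\cite{Han}, Theorem 6.10) equipped $\iSC(X,Y)$ with a supersmooth atlas for all $X$ and $Y$. For non-compact $M$, his construction has two limitations, both of which he points out. The category has to be enlarged by ``locally affine'' superdomains, and \eqref{EqExp} fails. Both come from the use of compactly supported variations. Statements of the form \eqref{EqExp} with no restriction on $M$ appear, in other frameworks, in \cite{All} (Theorem 2.28) and \cite{BK}. We will see that they need an additional hypothesis (Remark \ref{RemOthers}).

The difficulty is already present for ordinary manifolds $M,N$. For non-compact $M$, the positive results known to us concern linear targets and Lie groups $N=G$. Neeb and Wagemann (\cite{NW}) treat the case that $M$ is the product of $\R^k$ and a compact manifold, and the case that the universal cover of $G$ is diffeomorphic to a vector space. Gl\"ockner and Schmeding (\cite{GS}) treat products of compact and one-dimensional manifolds. Both papers allow $G$ to be infinite-dimensional, which we do not. On the topological side, Smrekar (\cite{Smr}) investigated when a space of continuous maps has CW homotopy type, and Smrekar and Yamashita (\cite{SY}) showed that under natural assumptions it is then a topological Hilbert manifold. These results do not provide smooth charts.

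In this work we settle the existence problem for all pairs $X,Y$. Let $N$ be the manifold underlying $Y$. Let $C(M,N)^{\lpc}$ be the set of continuous maps $M\to N$, with the topology generated by the path components of the open sets of the compact-open topology. Our main result (Theorem \ref{ThmMain}) is the following.
\begin{quote}\itshape
$\iSC(X,Y)$ carries a convenient supermanifold structure satisfying \eqref{EqExp} if and only if $C(M,N)^{\lpc}$ has the homotopy type of a CW complex. The structure is then unique, and its charts are ordinary Fr\'echet superdomains.
\end{quote}
We also evaluate the criterion (Corollary \ref{CorMain}). It holds for all $Y$ if and only if $M$ satisfies the homological finiteness condition FP. Thus both limitations of \cite{Han} disappear for every $M$ of finite homotopy type, for instance for $\R\times\Sigma$ where $\Sigma$ is the interior of a compact manifold with boundary. The criterion holds for all connected $X$ if and only if $N$ is aspherical. It fails for $X=\R^2\setminus\N$ and $Y=S^2$, so there is no unconditional version of the theorem.

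The idea of the construction is as follows. The Riemannian exponential map does not give charts, because a neighbourhood of $f\in C^\infty(M,N)$ imposes no smallness condition near infinity. However, the space of smooth paths starting at $f$ is a Fr\'echet space, by Cartan's development. If the criterion holds, a neighbourhood of $f$ is a direct factor of an open subset of this space. Conversely, a large Fr\'echet space splits off from $C^\infty(M,N)$. A non-linear form of Pe\l czy\'nski's decomposition method (\cite{Pel}) combines the two splittings into a chart. The two steps have topological counterparts in Toru\'nczyk's factor theorem (\cite{Tor}) and in the stability theorem of Anderson and Schori (\cite{AS}). The resulting charts do not act pointwise on $M$, so the jet formulas of \cite{Han} are not available. We prolong them to supercharts by an induction on the Grassmann degree.

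Chapter 2 collects the analytic tools, and chapter 3 recalls the functorial approach and proves the exponential law for linear targets. Chapter 4 translates the criterion into a smooth condition and decides it for a fixed source and for a fixed target. The charts on $C^\infty(M,N)$ are constructed in chapter 5. Chapter 6 contains the supercharts and the main theorem.

\medskip\noindent
{\bf Notations and Conventions:}
\begin{itemize}
\item Finite-dimensional (super)manifolds are non-empty, Hausdorff, second countable, of constant dimension and without boundary. We put $m:=\dim M$, $n:=\dim N$ and $I:=[0,1]$.
\item $\Man$ is the category of convenient manifolds (\cite{KM}, chapter 27). $\SMan$ is the category of Molotkov--Sachse supermanifolds built on it, \emph{without} locally affine charts. Its morphism sets are denoted by $\SC(\cdot,\cdot)$.
\item $\Gr$ is the category of finite-dimensional real Grassmann algebras. We write $\Lambda=\R\oplus\Lambda^{\nil}$, denote the even part by $\Lambda^{\ev}=\R\oplus\Lambda^{\ev\geq2}$, and put $\Lambda_q:=\tL\R^q$.
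\end{itemize}

\section{Geometric Prerequisites}\label{ChapPre}

We will work with arbitrary subsets $A$ of Fr\'echet spaces. A curve in $A$ is \emph{smooth} if it is smooth in the ambient space, and a map between two such sets is \emph{smooth} if it preserves smooth curves. The \emph{$c^\infty$-topology} of $A$ is the final topology for its smooth curves; smooth maps are continuous for it. If $A$ is open, this is the original topology (\cite{KM} 4.11), and a map on $A$ is smooth iff it is continuous and has continuous iterated directional derivatives of all orders.

We write $(A,a)\approx(B,b)$ if some diffeomorphism between $c^\infty$-open neighbourhoods takes $a$ to $b$. This is an equivalence relation compatible with finite products. We say that $A$ \emph{is a Fr\'echet manifold} if for each $a\in A$ there is a Fr\'echet space $V$ with $(A,a)\approx(V,0)$. Then $A$ is an object of $\Man$ whose smooth curves are those just defined and whose topology is the $c^\infty$-topology.

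We fix a closed embedding $N\subset\R^k$. The induced Riemannian metric is complete. Let $\Pi(y)$ be the orthogonal projection of $\R^k$ onto $T_yN$, and let $r:\cT\to N$ be the normal retraction of a tubular neighbourhood, so that $dr(y)=\Pi(y)$ for $y\in N$. We abbreviate
\[
\cC:=C(M,N),\qquad \cE:=C^\infty(M,N)\subset C^\infty(M,\R^k),\qquad \cV:=C^\infty(\R\times M,\R^k).
\]
Unless stated otherwise, $\cC$ carries the compact-open topology and $\cE,\cV$ carry the compact-open $C^\infty$-topology. All three are metrizable. The smooth curves in $\cE$ are exactly the smooth maps $\R\times M\to N$ (\cite{KM} 30.8).

For $f\in\cE$, we consider the following subsets of $\cV$:
\[
P_f:=\{\gamma\in C^\infty(\R\times M,N)\mid\gamma(0,\cdot)=f\},\qquad
V_f:=\{v\in\cV\mid v(t,x)\in T_{f(x)}N\text{ for all }t,x\}.
\]
Let $e:P_f\to\cE$ be the map $\gamma\mapsto\gamma(1,\cdot)$ and put $\Omega_f:=e^{-1}(f)$. The first lemma is Cartan's development (\cite{KN}, III.4 and IV.4) with parameters.

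\begin{Lemma}\label{LemDev}
$P_f$ is diffeomorphic to the Fr\'echet space $V_f$.
\end{Lemma}

\begin{proof}
Given $\gamma$, let $v(t,x)$ be the parallel transport of $\dot\gamma(t,x)$ back to $f(x)$ along $\gamma(\cdot,x)$. To recover $\gamma$ from $v$, choose an orthonormal frame $u_0$ at $f(x)$. In the orthonormal frame bundle, solve $\dot u=B(u_0^{-1}v(t,x))_u$, $u(0)=u_0$, where $B(\xi)$ is the standard horizontal vector field. The projection $\gamma(\cdot,x)$ of $u$ does not depend on $u_0$ and has speed $|v(t,x)|$. Since $N$ is complete and the fibres are compact, the solution exists for all $t$. Locally, $u_0$ can be chosen to depend smoothly on $x$. Both constructions preserve smooth curves, because solutions of differential equations depend smoothly on parameters.
\end{proof}

For $v\in\cV$ and $x\in M$, the time-dependent vector field $y\mapsto\Pi(y)v(t,x)$ on $N$ has length at most $|v(t,x)|$ and is therefore complete. Let $\Fl^v_{t,x}$ be its flow from time $0$ to time $t$. These diffeomorphisms of $N$ and their inverses depend smoothly on $(v,t,x)$. Hence
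\[
\en_f(v):=\bigl(x\mapsto\Fl^v_{1,x}(f(x))\bigr)\in\cE
\]
is smooth in $(f,v)\in\cE\times\cV$. By uniqueness of integral curves, every $\gamma\in P_f$ satisfies
\begin{align}\label{EqFlow}
\Fl^{\dot\gamma}_{t,x}(f(x))=\gamma(t,x),\qquad \en_f(\dot\gamma)=e(\gamma).
\end{align}
As a first application, we show that every chart on $\cE$, however it was obtained, has the expected tangent map.

\begin{Lemma}\label{LemTan}
Let $O$ be open in a Fr\'echet space $V$, and let $\psi:O\to U$ be a diffeomorphism onto a $c^\infty$-open subset of $\cE$. Then $(v,a)\mapsto(\psi(v),d\psi(v)a)$ is a diffeomorphism
\[
O\times V\longrightarrow\{(g,\xi)\mid g\in U,\ \xi\in\Gamma(g^\ast TN)\}.
\]
In particular, $d\psi(v):V\to\Gamma(\psi(v)^\ast TN)$ is an isomorphism of Fr\'echet spaces.
\end{Lemma}

\begin{proof}
Regard $\xi$ as a time-independent element of $\cV$. Then
\[
\vartheta(g,\xi):=\tfrac{d}{dt}\big|_{t=0}\,\psi^{-1}(\en_g(t\xi))
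\]
is smooth in $(g,\xi)$. The curve $t\mapsto\en_g(t\xi)$ has initial velocity $\xi$, so $d\psi(\psi^{-1}g)\,\vartheta(g,\xi)=\xi$.

Now let $c$ be any smooth curve in $U$ and $g:=c(0)$. By \eqref{EqFlow}, we have $c(t)=\en_g(v_t)$ with $v_t(t',x):=t\,\dot c(tt')(x)$. The curve $t\mapsto v_t$ in $\cV$ starts at $0$ with velocity $\dot c(0)$. The map $\psi^{-1}\circ\en_g$ is smooth on an open neighbourhood of $0\in\cV$, so the chain rule gives $(\psi^{-1}\circ c)'(0)=\vartheta(g,\dot c(0))$. Taking $c(t)=\psi(v+ta)$ for small $t$ yields $\vartheta(\psi(v),d\psi(v)a)=a$.
\end{proof}

Next we turn to sequence spaces. For a Fr\'echet space $V$, let $\sq(V)$ be the Fr\'echet space of rapidly decreasing sequences $v=(v_i)_{i\geq1}$ in $V$. Its seminorms are $\|v\|_{p,a}:=\sup_i i^ap(v_i)$, where $a\in\N_0$ and $p$ is a continuous seminorm on $V$. Put $\sq:=\sq(\R)$. For an open neighbourhood $O$ of $0\in V$, let $\sq(O)\subset\sq(V)$ consist of the sequences with all terms in $O$.

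\begin{Lemma}\label{LemSeq}
The set $\sq(O)$ is open. If $\mu:O\to V'$ is a smooth map into a Fr\'echet space with $\mu(0)=0$, then $\sq(\mu)(v):=(\mu(v_i))_i$ defines a smooth map $\sq(O)\to\sq(V')$.
\end{Lemma}

\begin{proof}
Fix $v\in\sq(O)$ and a continuous seminorm $p'$ on $V'$. The set $K:=\{0,v_1,v_2,\ldots\}$ is compact. By continuity and homogeneity of $d\mu$ and $d^2\mu$, there is a continuous seminorm $p$, with open unit ball $B_p$, such that $K+B_p\subset O$ and
\[
p'(d\mu(y)h)\leq p(h),\qquad p'(d^2\mu(y)(h,h))\leq p(h)^2\qquad(y\in K+B_p,\ h\in V).
\]
Hence $\sq(O)$ is open. Moreover $p'(\mu(v_i))\leq p(v_i)$ for large $i$, so $\sq(\mu)(v)\in\sq(V')$. For $h\in\sq(V)$ with $\|h\|_{p,0}<1$, Taylor's formula gives
\begin{align*}
\|\sq(\mu)(v+h)-\sq(\mu)(v)\|_{p',a}&\leq\|h\|_{p,a},\\
\|\sq(\mu)(v+h)-\sq(\mu)(v)-\sq(d\mu)(v,h)\|_{p',a}&\leq\|h\|_{p,0}\|h\|_{p,a}.
\end{align*}
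Thus $\sq(\mu)$ is continuous and has the directional derivative $\sq(d\mu)$. Since $d\mu:O\times V\to V'$ again satisfies the hypotheses, the claim follows by induction.
\end{proof}

We use two standard isomorphisms. Eigenfunction expansions give $C^\infty(B,\R^j)\cong\sq$ for a compact manifold $B$ of positive dimension and $j\geq1$. The diagonal enumeration of $\N^2$ gives $\sq(\sq)\cong\sq$.

\begin{Lemma}\label{LemLin}
For every $f\in\cE$, there is a linear isomorphism $\sq^\N\cong\sq^\N\times\sq(V_f)$.
\end{Lemma}

\begin{proof}
The projection $\Pi\circ f$ shows that $V_f$ is complemented in $\cV$. Choose a countable, locally finite family of smooth functions $\chi_j$ on $\R\times M$ with $\sum\chi_j^2=1$, each compactly supported in a coordinate cube. View these cubes as open subsets of the torus $T^{m+1}$. The maps $v\mapsto(\chi_jv)_j$ and $(v_j)\mapsto\sum\chi_jv_j$ show that $\cV$ is complemented in $C^\infty(T^{m+1},\R^k)^\N\cong\sq^\N$. Therefore $\sq(V_f)$ is complemented in $\sq(\sq^\N)=\sq(\sq)^\N\cong\sq^\N$, say with complement $V'$. Now $\sq^\N\cong(\sq^\N)^\N\cong\sq(V_f)^\N\times V'^{\,\N}$, and the last space absorbs a further factor $\sq(V_f)$.
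\end{proof}

\section{Supergeometry}\label{ChapSuper}

We use the definitions of \cite{Han}, chapter 3, and recall what is needed. A convenient super vector space $W$ defines the functor $\qq{W}(\Lambda):=(\Lambda\otimes W)_\0$ on $\Gr$. A \emph{superdomain} is the restriction $\qq{W}|_O$ to a $c^\infty$-open set $O\subset W_\0$. A natural transformation $\alpha$ between superdomains is \emph{supersmooth} if each $\alpha_\Lambda$ is smooth and has $\Lambda^{\ev}$-linear differentials. A \emph{supermanifold} is a functor $\Gr\to\Man$ with an open covering by superdomains whose transitions are supersmooth. Finite-dimensional supermanifolds in the ringed space sense form a full subcategory of $\SMan$ via $X(\Lambda):=\Hom(\PR(\Lambda),X)$, where $\PR(\Lambda)$ is the superpoint with function algebra $\Lambda$ (\cite{Sa2}, Theorem 5.1).

Let $\varphi:O\to W_\0$ be a smooth map on an open subset of a Fr\'echet space $V$, which we regard as purely even. Its \emph{Taylor extension} is
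\begin{align}\label{EqTaylor}
\qq{\varphi}:\qq{V}|_O\to\qq{W},\qquad
\qq{\varphi}_\Lambda(v+\nu):=\sum_{j\geq0}\tfrac1{j!}\,d^j\varphi(v)(\nu,\ldots,\nu)\quad(\nu\in\Lambda^{\ev\geq2}\otimes V),
\end{align}
where $d^j\varphi(v)$ is extended $\Lambda^{\ev}$-multilinearly. The sum is finite. Its derivative in the direction $a\in\qq{V}(\Lambda)$ is $\sum_j\frac1{j!}d^{j+1}\varphi(v)(\nu,\ldots,\nu,a)$, so $\qq{\varphi}$ is supersmooth.

\begin{Def}[\cite{Sa1}, chapter 7]
For finite-dimensional supermanifolds $X,Y$, the set-valued functor $\iSC(X,Y)$ is given by $\Lambda\mapsto\SC(\PR(\Lambda)\times X,Y)$.
\end{Def}

The evaluation $\Ev:\iSC(X,Y)\times X\to Y$ is defined by $\Ev_\Lambda(z,\xi):=z\circ(\Id_{\PR(\Lambda)},\xi)$. For $S\in\SMan$ and a natural transformation $\alpha:S\to\iSC(X,Y)$ of set-valued functors, put $\alpha^\wedge:=\Ev\circ(\alpha\times\Id_X)$.

Each $s\in S(\Lambda)$ defines $\hat s:\PR(\Lambda)\to S$, $\rho\mapsto S(\rho)s$. This morphism is supersmooth: if $\eta_i$ are generators of $\Lambda$ and $s=\sum\eta^J\otimes w_J$ in a chart, then $\hat s(\rho)=\sum\rho(\eta)^J\otimes w_J$. By naturality,
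\[
\alpha_\Lambda(s)=\alpha^\wedge\circ(\hat s\times\Id_X).
\]
Reading this formula as a definition, we see that every supersmooth morphism $S\times X\to Y$ equals $\alpha^\wedge$ for exactly one $\alpha$. Thus the \emph{exponential law} \eqref{EqExp} is the statement that $\alpha$ is supersmooth iff $\alpha^\wedge$ is.

By Batchelor's theorem (\cite{Bat}), we may assume $X=(M,\Gamma(\tL E^\ast))$ and $Y=(N,\Gamma(\tL F^\ast))$ for vector bundles $E$ and $F$. We write $TY:=TN\oplus F$, a $\Z_2$-graded bundle over $N$. A morphism into $\R^{k|l}$ is given by the pullbacks of the coordinates. Hence
\[
\iSC(X,\R^{k|l})=\qq{L},\qquad L:=\Gamma(\tL E^\ast)\otimes\R^{k|l},\qquad
\qq{L}(\Lambda)=\Gamma\bigl((\cA\otimes\R^{k|l})_\0\bigr),
\]
where $\cA:=\Lambda\otimes\tL E^\ast$ is a bundle of Grassmann algebras over $M$. For $z\in\qq{L}(\Lambda)$, we denote the component of Grassmann degree $d$ in $\cA$ by $z^{(d)}$. The underlying map is $\tilde z:=z^{(0)}\in C^\infty(M,\R^k)$. The following linear case of \eqref{EqExp} is well known in various frameworks, and we include the proof in ours.

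\begin{Prop}\label{PropLinear}
Let $S\in\SMan$. A natural transformation $\alpha:S\to\qq{L}$ is supersmooth iff $\alpha^\wedge:S\times X\to\R^{k|l}$ is supersmooth.
\end{Prop}

\begin{proof}
We work in a chart of $S$ and in coordinates $(x,\theta)$ on $X$ given by a local frame $\theta^1,\ldots,\theta^q$ of $E^\ast$. Write $z=\sum\eta^Jz_{JK}(x)\theta^K$. Let $\xi\in X(\Lambda)$ have base point $\tilde\xi$, even nilpotent part $\xi'$ and odd part $\xi''$. Then
\[
\Ev_\Lambda(z,\xi)=\sum_{A,J,K}\tfrac1{A!}\,\eta^J\,\partial^Az_{JK}(\tilde\xi)\,\xi'^A\xi''^K .
\]
This finite sum is smooth in $(z,\xi)$ and $\Lambda^{\ev}$-linear in $z$. For fixed $z$, it is a partial map of the supersmooth morphism $z$, so its differential in $\xi$ is $\Lambda^{\ev}$-linear too. Thus $\Ev$ is supersmooth, which proves one implication.

For the converse, let $\iota:\Lambda\to\Lambda':=\Lambda\otimes\Lambda_q$ be the inclusion. Let $\xi_x\in X(\Lambda')$ be the point whose even coordinates are the real numbers $x$ and whose odd coordinates are the generators of $\Lambda_q$. Identifying $\cA_x$ with $\Lambda'$, we obtain from the formula above
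\[
\alpha_\Lambda(s)(x)=\alpha^\wedge_{\Lambda'}\bigl((\iota\otimes\Id)s,\xi_x\bigr).
\]
If $\alpha^\wedge$ is supersmooth, this is smooth in $(s,x)$, so $\alpha_\Lambda$ preserves smooth curves. Its differential in $s$ is $\Lambda^{\ev}$-linear for each $x$.
\end{proof}

To treat a general target, we realize $F$ as a subbundle of $N\times\R^l$, with orthogonal projections $Q(y):\R^l\to F_y$. This embeds $Y$ into $\R^{k|l}$ and makes $\iSC(X,Y)$ a subfunctor of $\qq{L}$. Choose smooth maps $\bar r,\bar Q$ on $\R^k$ which agree with $r$ and $Q\circ r$ near $N$, and define
\[
R:\R^{k|l}\to\R^{k|l},\qquad R(y,\zeta):=(\bar r(y),\bar Q(y)\zeta).
\]
Over a neighbourhood of $N$, this is a retraction onto $Y$. So a natural transformation with values in $Y$ is supersmooth iff it is supersmooth as a map into $\R^{k|l}$. Proposition \ref{PropLinear} now implies

\begin{Cor}\label{CorLinear}
For a natural transformation $\alpha:S\to\iSC(X,Y)$, the map $\alpha^\wedge:S\times X\to Y$ is supersmooth iff $\alpha$ is supersmooth as a map into $\qq{L}$.
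\end{Cor}

The proposition also shows that $R_\ast:\qq{L}\to\qq{L}$, $z\mapsto R\circ z$, is supersmooth. Suppose that $\tilde z\in\cE$. Then $R_\ast z$ belongs to $\iSC(X,Y)$ and has the same underlying map, and $z$ belongs to $\iSC(X,Y)$ iff $R_\ast z=z$. Let $\Pi^Y:=\Pi\oplus Q$ be the projection onto $TY$. Taylor expansion of $R$ at $\tilde z$ gives
\begin{align}\label{EqR}
(R_\ast z)^{(d)}=\Pi^Y(\tilde z)\,z^{(d)}+G_d(z^{(0)},\ldots,z^{(d-1)})\qquad(d\geq1)
\end{align}
with smooth maps $G_d$.

\section{The homotopical Description of $C^\infty(M,N)$}\label{ChapHom}

For a topological space $Z$, let $Z^{\lpc}$ be the same set with the topology generated by the path components of open subsets of $Z$. This is the coarsest locally path-connected topology refining the given one. Every continuous map from a locally path-connected space to $Z$ is continuous into $Z^{\lpc}$. Hence $Z\mapsto Z^{\lpc}$ is a functor which preserves homotopies. If $Z$ is metric, then $Z^{\lpc}$ is metrized by the infimum of the diameters of the paths joining two points, truncated at $1$.

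A space is \emph{semilocally contractible} if each point has an open neighbourhood whose inclusion is null-homotopic. CW complexes have this property, and it passes from a space to every space it dominates. We say that a space has \emph{CW type} if it is homotopy equivalent to a CW complex.

\begin{Def}
The pair $(M,N)$ is called admissible if $\cC^{\lpc}$ is semilocally contractible.
\end{Def}

Admissibility depends only on the homotopy types of $M$ and $N$. Theorem \ref{ThmEven} will show that it is equivalent to $\cC^{\lpc}$ having CW type.

The refined topology enters through a theorem of Christensen, Sinnamon and Wu: the $c^\infty$-topology on $\cE$ is the coarsest $\Delta$-generated topology refining the compact-open $C^\infty$-topology (\cite{CSW}, Theorems 3.7 and 4.7). Moreover, $\Delta$-generated spaces are locally path-connected, and the converse holds for first countable spaces (\cite{CSW}, section 3.2). Consequently,
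\begin{align}\label{EqCSW}
\text{the $c^\infty$-topology of $\cE$ is the topology of $\cE^{\lpc}$.}
\end{align}

For $y\in N$, let $\varepsilon(y):=\min\{1,\mathrm{dist}(y,\R^k\setminus\cT)\}$. We call an $\R^k$-valued map $u$ \emph{close} to an $N$-valued map $h$ if $|u-h|<\varepsilon\circ h$ pointwise. Such maps take values in $\cT$, and the condition is preserved by pointwise convex combinations.

\begin{Lemma}\label{LemSmoothing}
\begin{enumerate}
\item The space $\cE$ dominates $\cC$. Hence $\cE^{\lpc}$ dominates $\cC^{\lpc}$.
\item Let $Z$ be a subspace of $\cE$ or of $\cE^{\lpc}$ whose inclusion into $\cC$ is homotopic to the constant map with value $f\in\cE$. Then there is a continuous map $\sigma:Z\to P_f$ with $e\circ\sigma=\Id_Z$.
\item If, in addition, $Z$ is open and path-connected in $\cE^{\lpc}$, then $\sigma$ can be chosen smooth.
\end{enumerate}
\end{Lemma}

\begin{proof}
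First let $Z$ be any metrizable space, $B$ a finite-dimensional manifold and $h:Z\times B\to N$ continuous. Choose a smooth, locally finite partition of unity $(\chi_j)$ on $B$ with compact supports. For each $j$ and $z\in Z$, some smooth map $B\to\R^k$ is close to $h(z,\cdot)$ on $\mathrm{supp}\,\chi_j$. By compactness, it is close there to $h(z',\cdot)$ for all $z'$ in a neighbourhood of $z$. For each $j$, let $(\lambda_{ja})_a$ be a locally finite partition of unity on $Z$ subordinate to these neighbourhoods, and let $u_{ja}$ be the corresponding smooth maps. Then
\begin{align}\label{EqSmoothing}
u(z):=\sum_{j,a}\lambda_{ja}(z)\,\chi_j\,u_{ja}
\end{align}
defines a continuous map $Z\to C^\infty(B,\R^k)$, and $u(z)$ is close to $h(z,\cdot)$.

(a) Take $Z=\cC$, $B=M$ and $h(g,x)=g(x)$. The maps $g\mapsto r\circ((1-t)g+t\,u(g))$ form a homotopy from $\Id_\cC$ to a map which factors continuously through $\cE$.

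(b) Write the homotopy as $h:Z\times\R\times M\to N$, with $h(g,t,\cdot)=f$ for $t\leq\frac13$ and $h(g,t,\cdot)=g$ for $t\geq\frac23$. Apply the construction with $B=\R\times M$. Let $\beta_0,\beta_1:\R\to I$ be smooth, supported in $\{t<\frac13\}$ and $\{t>\frac23\}$ respectively, with $\beta_0(0)=\beta_1(1)=1$. Then we may take
\[
\sigma(g):=r\circ\bigl(\beta_0f+\beta_1g+(1-\beta_0-\beta_1)u(g)\bigr).
\]

(c) It suffices to choose smooth functions $\lambda_{ja}$ in \eqref{EqSmoothing}. By (b), applied to single points, and by \eqref{EqFlow}, the path component of any $g\in\cE$ equals $\en_g(\cV)$. It is therefore separable in $\cE^{\lpc}$, and the metrizable space $Z$ is Lindel\"of.

The topology of $C^\infty(M,\R^k)$ is given by a directed family of Hilbert seminorms $\|\cdot\|$. A neighbourhood base of $g$ in $\cE^{\lpc}$ consists of the path components $B_g$ of $g$ in the sets $\{g'\in\cE\mid\|g'-g\|<1\}$. Let $\beta:\R\to I$ be smooth, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. Define $\lambda(g'):=\beta(\|g'-g\|^2)$ on $B_g$ and $\lambda:=0$ elsewhere. Locally on $\cE^{\lpc}$, this function agrees either with $\beta(\|\cdot-g\|^2)$ or with $0$. So it is smooth, equal to $1$ near $g$ and supported in $B_g$. Given an open cover of $Z$, choose a sequence of such functions $\lambda_i$, supported in members of the cover, such that the interiors of the sets $\{\lambda_i=1\}$ cover $Z$. The functions $\lambda_i\prod_{j<i}(1-\lambda_j)$ form the required partition of unity.
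\end{proof}

\begin{Prop}\label{PropSection}
The pair $(M,N)$ is admissible iff for every $f\in\cE$, the map $e:P_f\to\cE$ has a smooth section over a $c^\infty$-open neighbourhood of $f$.
\end{Prop}

\begin{proof}
The inclusion $\cE^{\lpc}\to\cC^{\lpc}$ is continuous. So if the pair is admissible, Lemma \ref{LemSmoothing}(c) applies to a small path-connected open neighbourhood of $f$. Conversely, a smooth section $\sigma$ is continuous for the topology of $\cE^{\lpc}$ by \eqref{EqCSW}. The homotopy $(g,t)\mapsto\sigma(g)(t,\cdot)$ then shows that $\cE^{\lpc}$ is semilocally contractible, and Lemma \ref{LemSmoothing}(a) finishes the proof.
\end{proof}

In the rest of this chapter, we decide admissibility when one of the two manifolds is fixed and the other varies. We fix a triangulation of $M$. The following obstruction is of the kind used throughout \cite{Smr}.

\begin{Lemma}\label{LemObstr}
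Let $(M,N)$ be admissible and $f\in\cC$. There is a finite subcomplex $K\subset M$ such that $\pi_j(\cC,f)\to\pi_j(C(K,N),f|_K)$ is injective for all $j\geq1$.
\end{Lemma}

\begin{proof}
Let $U$ be a neighbourhood of $f$ in $\cC^{\lpc}$ with null-homotopic inclusion. For large $K$, it contains the path component of $f$ in $\{g\in\cC\mid g|_K=f|_K\}$. The latter set is the fibre of the fibration $\cC\to C(K,N)$. Its inclusion thus induces the trivial map on $\pi_j$ for $j\geq1$, and the exact homotopy sequence gives the claim.
\end{proof}

We call $N$ \emph{aspherical} if $\pi_j(N,y)=0$ for all $j\geq2$ and $y\in N$.

\begin{Thm}\label{ThmTarget}
\begin{enumerate}
\item If $M$ has infinitely many components, then $(M,N)$ is admissible iff all components of $N$ are contractible.
\item The pair $(M,N)$ is admissible for all connected $M$ iff $N$ is aspherical.
\end{enumerate}
\end{Thm}

\begin{proof}
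(a) If $N$ is homotopy equivalent to a discrete space, so is $\cC^{\lpc}$. Conversely, apply Lemma \ref{LemObstr} to the constant map $y$, and let $M'$ be a component disjoint from $K$. The maps which are constant on $M'$ and equal to $y$ elsewhere form a retract of $\cC$ homeomorphic to $N$. Restriction to $K$ is constant on this retract, so $\pi_j(N,y)=0$ for all $j\geq1$.

(b) Suppose that $\pi_j(N,y)\neq0$ for some $j\geq2$. Let $a$ be an essential based map from $S^{j-1}$ to the loop space of $N$ at $y$. Put $M:=\R^j\setminus\N e_1$, and let $p_i:M\to S^{j-1}$ be the radial projection centred at $ie_1$. The map $a\circ p_i$ is a loop in $\cC$ at the constant map $y$. It is essential, as we see by restricting to a small sphere around $ie_1$. On a given compact set, however, $p_i$ omits $e_1$ for large $i$ and is then null-homotopic. By Lemma \ref{LemObstr}, $(M,N)$ is not admissible.

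Now let $N$ be aspherical, $M$ connected and $f\in\cC$. We may assume that $N$ is connected. Choose $x_0\in M$ and an open ball $B$ around $f(x_0)$. Let $U\subset\cC^{\lpc}$ be the path component of $f$ in $\{g\mid g(x_0)\in B\}$. The map $U\times M\to N\times N$, $(g,x)\mapsto(f(x),g(x))$, is trivial on $\pi_1(U)$ and sends $\pi_1(M)$ into the diagonal subgroup. It therefore lifts to the covering $N'\to N\times N$ belonging to this subgroup. The two projections $N'\to N$ agree on $\pi_1$, so they are homotopic by asphericity. Hence the inclusion of $U$ is homotopic to the constant map $f$.
\end{proof}

\begin{Ex}\label{ExCounter}
Let $M=\R^2\setminus\N$. The proof shows that $(M,S^2)$ is not admissible. The pair $(M,S^1)$ is admissible, although $C(M,S^1)$ is not semilocally contractible: each of its non-empty open subsets meets several homotopy classes. So the refinement of the topology cannot be omitted.
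\end{Ex}

\begin{Def}
A connected manifold with fundamental group $G$ is of type FP if the cellular chain complex of its universal cover is a chain homotopy retract of a bounded complex of finitely generated free $\Z G$-modules. An arbitrary manifold is of type FP if it has finitely many components and each of them is of type FP.
\end{Def}

A manifold dominated by a finite complex is of type FP, and the converse holds if the fundamental groups are finitely presented (\cite{Wal}). The groups of Bestvina and Brady (\cite{BB}) yield manifolds of type FP which are not finitely dominated. Smrekar (\cite{Smr}) proved that a connected CW complex is finitely dominated iff its fundamental group is finitely presented and its spaces of maps into all CW complexes have CW type. The next theorem is a variant which makes no assumption on the fundamental group, allows for the refined topology and tests only with finite-dimensional targets. The use of direct limits of coefficients follows Brown (\cite{Bro}).

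\begin{Thm}\label{ThmFP}
For a manifold $M$, the following statements are equivalent:
\begin{enumerate}
\item $M$ is of type FP.
\item $C(M,N)$ is semilocally contractible for every manifold $N$.
\item $(M,N)$ is admissible for every manifold $N$.
\end{enumerate}
\end{Thm}

\begin{proof}
The implication (b) $\Rightarrow$ (c) is immediate. By Theorem \ref{ThmTarget}(a), statement (c) forces $M$ to have finitely many components. Then $\cC$ is the product of the mapping spaces of the components, and each factor is a retract of $\cC$. We may therefore assume that $M$ is connected and $m\geq1$. Let $G:=\pi_1(M)$, and let $K_1\subset K_2\subset\cdots$ be an exhaustion of $M$ by finite connected subcomplexes.

\smallskip
(a) $\Rightarrow$ (b). By (a), the functors $H^j(M;-)$ on $G$-modules commute with direct limits. Let $G_i$ be the image of $\pi_1(K_i)$ in $G$. Since $\varinjlim\Z[G/G_i]=\Z$, some $\Z[G/G_i]$ contains an invariant element of augmentation $1$. This means $G_i=G$, and we may assume this for all $i$. Put
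\[
Z_i:=(M\times\partial I)\cup(K_i\times I)\subset M\times I.
\]
By van Kampen's theorem, the inclusion of $Z_i$ is bijective on $\pi_1$. It is surjective on $\pi_2$ because $Z_i\supset M\times\{0\}$. Let $Z_i'\to M\times I$ be the end point fibration of the space of paths starting in $Z_i$. Its fibre $\Phi_i$ is simply connected. We have $Z_i'\subset Z_{i+1}'$ and
\[
\varinjlim_i\pi_j(\Phi_i)=\varinjlim_i\pi_{j+1}(M\times I,Z_i)=0,
\]
since every compact subset of $M\times I$ lies in some $Z_i$.

The constant paths give a section over $M\times\partial I$, which extends over the relative $2$-skeleton of $(M\times I,M\times\partial I)$. Suppose that, for some $i$, it has been extended over the relative $j$-skeleton, $j\geq2$. The obstruction to a further extension, after modification on the $j$-cells, lies in
\[
H^{j+1}(M\times I,M\times\partial I;\pi_j(\Phi_i))\cong H^j(M;\pi_j(\Phi_i))
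\]
and is natural in $i$ (\cite{Whi}, chapter VI). These groups have direct limit $0$, so the obstruction vanishes after increasing $i$. After finitely many steps we obtain a global section. Taking initial points of paths gives a map $h:M\times I\to Z_i$ which is the identity on $M\times\partial I$.

Now let $f\in\cC$, and let $U$ be the open set of all $g\in\cC$ which are close to $f$ on $K_i$. For $g\in U$, define $\varphi_g:Z_i\to N$ to be $f$ on $M\times\{0\}$, $g$ on $M\times\{1\}$ and $r\circ((1-t)f+tg)$ on $K_i\times I$. Then $\varphi_g\circ h$ is a homotopy from $f$ to $g$ which depends continuously on $g$.

\smallskip
(c) $\Rightarrow$ (a). Let $A$ be a countable $G$-module. Let $Z\to BG$ be the associated fibration with fibre $K(A,m+1)$, equipped with its zero section. In the simplicial model, $Z$ is a countable CW complex. Let $f_0:M\to BG\to Z$ be the classifying map followed by the zero section. For a subcomplex $M'\subset M$, the fibration $C(M',Z)\to C(M',BG)$ has a section, and the $j$-th homotopy group of its fibre at $f_0|_{M'}$ is $H^{m+1-j}(M';A)$. So we have embeddings
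\[
H^{m+1-j}(M';A)\hookrightarrow\pi_j(C(M',Z),f_0|_{M'})\qquad(1\leq j\leq m+1),
\]
natural in $M'$. By cellular approximation, we may deform $f_0$ into the $(2m+2)$-skeleton of $Z$, and these homotopy groups do not change if $Z$ is replaced by that skeleton. Like every countable finite-dimensional CW complex, the skeleton is homotopy equivalent to an open subset $N$ of a Euclidean space. Lemma \ref{LemObstr} now provides an $i$ such that
\begin{align}\label{EqInj}
H^\ast(M;A)\to H^\ast(K_i;A)\quad\text{is injective.}
\end{align}
One index works for all countable $A$. Otherwise we could choose a counterexample $A_i$ for each $i$, and \eqref{EqInj} would fail for $\bigoplus A_i$ and every $i$. The cohomology of a finite complex commutes with direct limits. Hence $\varinjlim H^\ast(M;A_i)=0$ for every sequence of countable modules with $\varinjlim A_i=0$.

Let $C$ be the cellular chain complex of the universal cover. Let $C^i\subset C$ be the finitely generated free subcomplex given by the preimage of $K_i$. The total complex $\Hom_{\Z G}(C,C/C^i)$ has a filtration, natural in $i$, whose quotients are shifts of the complexes $\Hom_{\Z G}(C,C_j/C^i_j)$ for $0\leq j\leq m$. Since $\varinjlim_iC_j/C_j^i=0$, the direct limit of the total complexes is acyclic. Thus the projection $C\to C/C^i$ is null-homotopic for some $i$. As $C$ is free, the homotopy lifts to a map $h:C\to C$ of degree one, and $\Id-\partial h-h\partial$ takes values in $C^i$. So $C$ is a chain homotopy retract of $C^i$.
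\end{proof}

\section{Manifolds of mappings revisited}\label{ChapCharts}

We now construct charts on $\cE$ from the sections of Proposition \ref{PropSection}. The first step shows that $\cE$ acquires a chart after multiplication by a Fr\'echet space. We use rapidly decreasing sequences because an infinite product of open sets is not open in general, whereas $\sq(O)$ is.

\begin{Prop}\label{PropAbsorb}
If $(M,N)$ is admissible and $f\in\cE$, then $(\cE,f)\times(\sq(V_f),0)\approx(\sq(V_f),0)$.
\end{Prop}

\begin{proof}
Let $\sigma:U\to P_f$ be a smooth section of $e$ over a $c^\infty$-open neighbourhood of $f$. Define
\[
\Theta:U\times\Omega_f\to e^{-1}(U),\qquad\Theta(g,\omega)(t,x):=\Fl^{\partial_t\sigma(g)}_{t,x}(\omega(t,x)).
\]
By \eqref{EqFlow}, the path $\Theta(g,\omega)$ runs from $f$ to $g$. The map $\Theta$ is a diffeomorphism: its inverse first reads off $g=e(\gamma)$ and then applies the inverse flows to $\gamma$. Lemma \ref{LemDev} identifies the $c^\infty$-open set $e^{-1}(U)$ with an open set $O\subset V_f$. The constant path $\Theta(f,\omega_0)$, for the appropriate $\omega_0\in\Omega_f$, corresponds to $0\in O$. Write $\Theta^{-1}=(a,b):O\to U\times\Omega_f$, so that $a(0)=f$. The map
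\[
\mu:O\times O\to O,\qquad\mu(w,w'):=\Theta(a(w),b(w'))
\]
is smooth and satisfies $\mu(0,0)=0$. We now move the $U$-components of a sequence one step to the right and leave its $\Omega_f$-components in place:
\[
\Xi:U\times\sq(O)\to\sq(O),\qquad
\Xi(g,w):=\bigl(\Theta(g,b(w_1)),\ \mu(w_1,w_2),\ \mu(w_2,w_3),\ \ldots\bigr).
\]
Applying $a$ and $b$ to each term shows that $\Xi$ has the inverse
\[
\Xi^{-1}(w)=\bigl(a(w_1),\ (\mu(w_{i+1},w_i))_{i\geq1}\bigr).
\]
Index shifts are continuous linear operators on $\sq(V_f)$. So both maps are well defined and smooth by Lemma \ref{LemSeq}. Finally, $\Xi(f,0)=0$.
\end{proof}

The second step splits off a linear factor from $\cE$. It consists of the normal derivatives along infinitely many small spheres.

\begin{Prop}\label{PropStable}
Let $(M,N)$ be admissible, $M$ non-compact, $m\geq2$ and $n\geq1$. For each $f\in\cE$, there are $\cE'\subset\cE$ and $f'\in\cE'$ with $(\cE,f)\approx(\cE',f')\times(\sq^\N,0)$.
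\end{Prop}

\begin{proof}
Choose an infinite, locally finite family of disjoint closed coordinate balls $\{|x|\leq2\}$ in $M$. Let $\Sigma$ be the union of their spheres $\{|x|=1\}$. For $g\in\cE$, let $\partial g\in\Gamma(g^\ast TN|_\Sigma)$ be the radial derivative along $\Sigma$. Let $\rho$ be a smooth function supported in $[\frac12,\frac32]$ with $\rho(1)=0$ and $\rho'(1)=1$. For $w\in C^\infty(\Sigma,\R^k)$, put $\bar w(x):=\rho(|x|)\,w(x/|x|)$ in each ball and $\bar w:=0$ elsewhere. We regard $\bar w$ as a time-independent element of $\cV$ and set $A_wg:=\en_g(\bar w)$. This is smooth in $(w,g)$, and
\[
A_{-w}=A_w^{-1},\qquad(A_wg)|_\Sigma=g|_\Sigma,\qquad\partial(A_wg)=\partial g+\Pi(g|_\Sigma)\,w.
\]
Let $\cE':=\{g\in\cE\mid\partial g=0\}$ and $p(g):=A_{-\partial g}\,g$. The three identities show that
\[
\cE\to\{(g',w)\mid g'\in\cE',\ w\in\Gamma(g'^\ast TN|_\Sigma)\},\qquad g\mapsto(p(g),\partial g)
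\]
is a diffeomorphism with inverse $(g',w)\mapsto A_wg'$.

Put $f':=p(f)$, and let $\sigma:U\to P_{f'}$ be a smooth section near $f'$. Parallel transport along $\sigma(g')$ identifies $\Gamma(g'^\ast TN|_\Sigma)$ with $\Gamma(f'^\ast TN|_\Sigma)$, smoothly in $g'\in U$. Hence the $c^\infty$-open neighbourhood $p^{-1}(U)$ of $f$ is diffeomorphic to $(U\cap\cE')\times\Gamma(f'^\ast TN|_\Sigma)$. Since $f'^\ast TN$ is trivial over each ball, the last factor is isomorphic to $C^\infty(S^{m-1},\R^n)^\N\cong\sq^\N$. A translation in this factor moves the image of $f$ to $(f',0)$.
\end{proof}

\begin{Thm}\label{ThmEven}
For finite-dimensional manifolds $M$ and $N$, the following statements are equivalent:
\begin{enumerate}
\item $(M,N)$ is admissible.
\item $\cE$ is a Fr\'echet manifold. Its model space near $f$ is then $\Gamma(f^\ast TN)$.
\item $\cC^{\lpc}$ has CW type.
\end{enumerate}
Likewise, the following statements are equivalent:
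\begin{enumerate}
\item[(a$'$)] $\cC$ is semilocally contractible.
\item[(b$'$)] $\cE$ is a Fr\'echet manifold whose topology is the compact-open $C^\infty$-topology.
\item[(c$'$)] $\cC$ has CW type.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b). Once charts exist, Lemma \ref{LemTan} identifies the model space. If $n=0$, the $c^\infty$-topology of $\cE$ is discrete and there is nothing to prove. So let $n\geq1$. For compact $M$, the claim is classical (\cite{KM} 42.1, 42.5). For non-compact $M$ with $m\geq2$, we apply Proposition \ref{PropStable}, Lemma \ref{LemLin}, Proposition \ref{PropStable} again, and Proposition \ref{PropAbsorb}:
\begin{align*}
(\cE,f)&\approx(\cE',f')\times(\sq^\N,0)\approx(\cE',f')\times(\sq^\N,0)\times(\sq(V_f),0)\\
&\approx(\cE,f)\times(\sq(V_f),0)\approx(\sq(V_f),0).
\end{align*}

It remains to treat $m\leq1$, where the components of $M$ are points, circles or lines. Let $B\subset N$ be an open coordinate ball with an orthonormal frame field. As in Lemma \ref{LemDev}, development identifies $\{g\in C^\infty(\R,N)\mid g(0)\in B\}$ with $B\times C^\infty(\R,\R^n)$. So $C^\infty(\R,N)$ is a Fr\'echet manifold, and taking products settles the case of finitely many components.

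If $M$ has infinitely many components $M_j$, then the components of $N$ are contractible by Theorem \ref{ThmTarget}(a). Let $N_j$ be the one containing $f(M_j)$. Then $\prod_jC^\infty(M_j,N_j)$ is a $c^\infty$-open neighbourhood of $f$. Arrange all but finitely many of the $M_j$ into groups of six mutually diffeomorphic ones. By a theorem of Stallings (\cite{Sta}), a product of two contractible manifolds of positive dimension is diffeomorphic to a Euclidean space as soon as its dimension is at least $5$. Each group therefore contributes a factor diffeomorphic to $C^\infty(M_j,\R^{6n})$. The product of these factors is a Fr\'echet space, and the finitely many remaining factors have been treated above.

(b) $\Rightarrow$ (c) and (b$'$) $\Rightarrow$ (c$'$). By \eqref{EqCSW}, the space $\cE^{\lpc}$ is a metrizable manifold modelled on Fr\'echet spaces. Such a space is dominated by a CW complex (\cite{Pal}, Theorem 14). By Lemma \ref{LemSmoothing}(a), so is $\cC^{\lpc}$, and under (b$'$) so is $\cC$. A space dominated by a CW complex has CW type (\cite{Mil}, Theorem 2).

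The implications (c) $\Rightarrow$ (a), (c$'$) $\Rightarrow$ (a$'$) and (a$'$) $\Rightarrow$ (a) are clear. It remains to identify the topology under (a$'$). By Lemma \ref{LemSmoothing}(b), each $f\in\cE$ has a neighbourhood $Z$ in the compact-open $C^\infty$-topology with a continuous section $\sigma:Z\to P_f$. By \eqref{EqFlow}, we have $g=\en_f(\partial_t\sigma(g))$ for $g\in Z$. Since $\en_f$ is continuous from $\cV$ to the $c^\infty$-topology, the identity of $\cE$ is continuous from the compact-open $C^\infty$-topology to the $c^\infty$-topology. So the two topologies agree.
\end{proof}

For a Lie group $G$, Neeb and Wagemann (\cite{NW}) observe that the topological group $C^\infty(M,G)$ can be a Lie group only if it is locally contractible. For finite-dimensional $G$, this is the only obstruction.

\begin{Cor}
Let $G$ be a finite-dimensional Lie group. The group $C^\infty(M,G)$ is a Fr\'echet Lie group in the compact-open $C^\infty$-topology iff it is locally contractible.
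\end{Cor}

\begin{proof}
Local contractibility implies (a$'$) by Lemma \ref{LemSmoothing}(a), and hence (b$'$). The group operations preserve smooth curves. The converse is clear.
\end{proof}

\section{The supersmooth structure of $\iSC(X,Y)$}\label{ChapMain}

We abbreviate $H:=\iSC(X,Y)\subset\qq{L}$. For $U\subset\cE$, let $H|_U$ be the subfunctor of all $z$ with $\tilde z\in U$. We first show that every chart of $\cE$ can be prolonged to a superchart of $H$.

Assume that $\cE$ is a Fr\'echet manifold and fix $f\in\cE$. By Lemma \ref{LemTan}, there is a diffeomorphism $\psi:O\to U$ with $\psi(0)=f$, where $O$ is convex and open in $V:=\Gamma(f^\ast TN)$ and $U$ is $c^\infty$-open. The model space will be the Fr\'echet super vector space
\[
W_f:=\Gamma(\tL E^\ast\otimes f^\ast TY)=V\oplus W',\qquad
W':=\Gamma(f^\ast F)\oplus\Gamma(\tL^{\geq1}E^\ast\otimes f^\ast TY).
\]
Let $D:=\qq{V}|_O\times\qq{W'}$, a superdomain in $\qq{W_f}$.

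Equip $TN$ and $F$ with the metrics and metric connections induced from $\R^k$ and $\R^l$. For $v\in O$, parallel transport along the curves $t\mapsto\psi(tv)(x)$, $t\in I$, gives an even fibrewise isometry $\tau(v):f^\ast TY\to\psi(v)^\ast TY$. We regard $\tau$ as a smooth map from $O$ to the Fr\'echet space $\Gamma(\Hom(f^\ast TY,\R^{k|l})_\0)$. The transpose satisfies
\begin{align}\label{EqTau}
\tau(v)^t\tau(v)=\Id,\qquad\tau(v)\tau(v)^t=\Pi^Y(\psi(v)).
\end{align}
Using the Taylor extensions \eqref{EqTaylor} of $\psi:O\to L_\0$ and of $\tau$, we define
\begin{align}\label{EqPsi}
\Psi:D\to\qq{L},\qquad\Psi(u,w):=R_\ast\bigl(\qq{\psi}(u)+\qq{\tau}(u)w\bigr).
\end{align}
This is a composition of supersmooth morphisms, and it takes values in $H|_U$.

\begin{Lemma}\label{LemChart}
For each $\Lambda\in\Gr$, the map $\Psi_\Lambda:D(\Lambda)\to H|_U(\Lambda)$ is a diffeomorphism in the sense of chapter \ref{ChapPre}. As a map into $\qq{L}(\Lambda)$, it has injective differentials.
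\end{Lemma}

\begin{proof}
We have $D(\Lambda)=O\times\cN$, where
\[
\cN:=\Gamma\bigl((\cA^{\nil}\otimes f^\ast TY)_\0\bigr)=(\Lambda^{\ev\geq2}\otimes V)\oplus\qq{W'}(\Lambda).
\]
We split $\nu\in\cN$ accordingly as $\nu'+\nu''$. This splitting is compatible with the Grassmann degree in $\cA$, which takes finitely many values. Consider the smooth map
\[
\kappa:H|_U(\Lambda)\to O\times\cN,\qquad
\kappa(z):=\bigl(v,\tau(v)^t(z-\tilde z)\bigr)\quad\text{with }v:=\psi^{-1}(\tilde z).
\]
By \eqref{EqTau}, $\kappa(z)$ determines $\tilde z$ and all $\Pi^Y(\tilde z)z^{(d)}$ with $d\geq1$. Since $z=R_\ast z$, equation \eqref{EqR} then determines the components $z^{(d)}$ inductively. So $\kappa$ is injective.

Next we compute $\kappa\circ\Psi_\Lambda$ at $(v,\nu)$. The argument of $R_\ast$ in \eqref{EqPsi} has underlying map $\psi(v)$. Its component of degree $d\geq1$ is
\[
d\psi(v)\nu'^{(d)}+\tau(v)\nu''^{(d)}
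\]
plus terms which are at least quadratic in $\nu$ and hence involve only $v,\nu^{(1)},\ldots,\nu^{(d-1)}$. The displayed expression is fixed by $\Pi^Y(\psi(v))$. Put $B(v):=\tau(v)^td\psi(v):V\to V$. By \eqref{EqR} and \eqref{EqTau}, we get $\kappa\Psi_\Lambda(v,\nu)=(v,\hat\nu)$ with
\[
\hat\nu^{(d)}=B(v)\nu'^{(d)}+\nu''^{(d)}+G_d'(v,\nu^{(1)},\ldots,\nu^{(d-1)})
\]
for smooth maps $G'_d$. By Lemma \ref{LemTan}, $B(v)$ is invertible and $B(v)^{-1}a=d\psi(v)^{-1}\tau(v)a$ is smooth in $(v,a)$. We can therefore solve smoothly for $\nu^{(1)},\nu^{(2)},\ldots$ in turn, so $\kappa\circ\Psi_\Lambda$ is a diffeomorphism of $O\times\cN$. As $\kappa$ is injective, $\Psi_\Lambda$ is bijective with smooth inverse $(\kappa\circ\Psi_\Lambda)^{-1}\circ\kappa$.

Finally, suppose that $d\Psi_\Lambda(v,\nu)(\dot v,\dot\nu)=0$. In degree $0$ this reads $d\psi(v)\dot v=0$, so $\dot v=0$. For fixed $v$, the map $\kappa$ is the restriction of a continuous affine map. Hence the differential of $\kappa\circ\Psi_\Lambda$ annihilates $(0,\dot\nu)$, and $\dot\nu=0$.
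\end{proof}

\begin{Lemma}\label{LemInitial}
Let $S\in\SMan$, and let $\alpha:S\to H|_U$ be a natural transformation. Then $\Psi^{-1}\circ\alpha:S\to D$ is supersmooth iff $\alpha$ is supersmooth as a map into $\qq{L}$.
\end{Lemma}

\begin{proof}
One implication holds because $\Psi$ is supersmooth. Conversely, let $\alpha$ be supersmooth and $\beta:=\Psi^{-1}\circ\alpha$. Each $\beta_\Lambda$ is smooth by Lemma \ref{LemChart}. In a chart of $S$, for a tangent vector $a$ and $\lambda\in\Lambda^{\ev}$, the chain rule gives
\[
d\Psi_\Lambda\bigl(d\beta_\Lambda(\lambda a)-\lambda\,d\beta_\Lambda(a)\bigr)
=d\alpha_\Lambda(\lambda a)-\lambda\,d\alpha_\Lambda(a)=0.
\]
Since $d\Psi_\Lambda$ is injective, $d\beta_\Lambda$ is $\Lambda^{\ev}$-linear.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{ThmMain}
Let $X$ and $Y$ be finite-dimensional supermanifolds with underlying manifolds $M$ and $N$. The following statements are equivalent:
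\begin{enumerate}
\item $C(M,N)^{\lpc}$ has the homotopy type of a CW complex.
\item $\iSC(X,Y)$ carries a supermanifold structure, modelled over $f\in C^\infty(M,N)$ on the Fr\'echet super vector space $\Gamma(\tL E^\ast\otimes f^\ast TY)$, such that
\[
\SC(S,\iSC(X,Y))\to\SC(S\times X,Y),\qquad\alpha\mapsto\alpha^\wedge
\]
is a well-defined bijection for every $S\in\SMan$.
\item For some $H'\in\SMan$, there are bijections $\SC(S,H')\cong\SC(S\times X,Y)$ which are natural in the finite-dimensional supermanifold $S$.
\item The set $\SC(X,Y)$ carries a convenient manifold structure whose smooth curves are precisely those given by morphisms $\R\times X\to Y$.
\end{enumerate}
The structure in (b) is determined by the exponential law. In particular, it does not depend on any of the choices made.
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b). By Theorem \ref{ThmEven}, $\cE$ is a Fr\'echet manifold. So \eqref{EqPsi} provides a natural bijection $\Psi_f:D_f\to H|_{U_f}$ for every $f\in\cE$. The sets $H|_{U_f}(\Lambda)$ are $c^\infty$-open and cover $H(\Lambda)$. By Lemma \ref{LemChart}, each $H(\Lambda)\subset\qq{L}(\Lambda)$ is a Fr\'echet manifold. The maps $H(\rho)$, for morphisms $\rho$ in $\Gr$, are restrictions of continuous linear maps. Thus $H$ is a functor $\Gr\to\Man$.

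The subfunctor $\Psi_f^{-1}(H|_{U_f\cap U_g})$ is the restriction of $D_f$ to an open set, hence a superdomain. On it, $\Psi_g^{-1}\circ\Psi_f$ is supersmooth by Lemma \ref{LemInitial}. Therefore the $\Psi_f$ form a supersmooth atlas, and the inclusion $H\to\qq{L}$ is supersmooth.

Conversely, let $\alpha:S\to H$ be supersmooth as a map into $\qq{L}$. The underlying map $S(\R)\to\cE$ is smooth, so the preimages of the sets $U_f$ form an open cover of $S(\R)$. By naturality, $\alpha$ maps the corresponding restrictions of $S$ into the subfunctors $H|_{U_f}$. Lemma \ref{LemInitial} shows that $\alpha$ is supersmooth as a map into $H$. The exponential law now follows from Corollary \ref{CorLinear}.

\smallskip
(b) $\Rightarrow$ (c) is trivial.

\smallskip
(c) $\Rightarrow$ (d). Taking for $S$ a point identifies $\SC(X,Y)$ with the manifold $H'(\R)$. A morphism $\R\times X\to Y$ corresponds to a morphism $\R\to H'$. By naturality with respect to the points of $\R$, the underlying smooth curve in $H'(\R)$ is the given family. Conversely, let $c$ be a smooth curve in $H'(\R)$. On a small open interval $J$ it lies in a chart, and \eqref{EqTaylor} extends it to a morphism $J\to H'$. Thus $c|_J$ is given by a morphism $J\times X\to Y$. These morphisms are determined by $c$, so they glue.

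\smallskip
(d) $\Rightarrow$ (a). The morphisms $\R\times X\to Y$ are exactly the smooth curves in the subset $\SC(X,Y)=H(\R)$ of $L_\0$. This subset contains $\cE$, and $z\mapsto\tilde z$ is a smooth retraction onto $\cE$. Let $f\in\cE$, and let $u:U\to O$ be a chart of $\SC(X,Y)$ with $u(f)=0$. The set $\{v\mid tv\in O\text{ for all }t\in I\}$ is $c^\infty$-open because $I$ is compact. So we may assume that $O$ is star-shaped about $0$. Choose a smooth function $\beta:\R\to I$ with $\beta(0)=0$ and $\beta(1)=1$. Then
\[
\sigma(g)(t,\cdot):=\bigl(u^{-1}(\beta(t)\,u(g))\bigr)^{(0)}
\]
defines a smooth section of $e:P_f\to\cE$ over the $c^\infty$-open set $U\cap\cE$. By Proposition \ref{PropSection}, the pair $(M,N)$ is admissible, and Theorem \ref{ThmEven} gives (a).

\smallskip
Finally, consider two supermanifold structures on $H$ satisfying the exponential law. The map $\Ev=\Id^\wedge$ is supersmooth for each of them. Hence the identity is supersmooth in both directions.
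\end{proof}

Together with Theorems \ref{ThmTarget}, \ref{ThmFP} and \ref{ThmEven}, this gives the following classification.

\begin{Cor}\label{CorMain}
Let $X$ and $Y$ denote finite-dimensional supermanifolds.
\begin{enumerate}
\item For fixed $X$, the inner Hom object $\iSC(X,Y)$ exists in $\SMan$ for all $Y$ iff $M$ is of type FP. The topology on $C^\infty(M,N)$ is then the compact-open $C^\infty$-topology.
\item For fixed $Y$, it exists for all connected $X$ iff $N$ is aspherical.
\item For fixed $Y$, it exists for all $X$ iff all components of $N$ are contractible.
\end{enumerate}
\end{Cor}

The exponential law also yields the supersmoothness of the canonical maps, a question postponed at the end of \cite{Han}.

\begin{Cor}
Let $X,Y,Z$ be finite-dimensional supermanifolds and $G$ a finite-dimensional Lie supergroup. Whenever the inner Hom objects involved exist, the composition
\[
\iSC(Y,Z)\times\iSC(X,Y)\to\iSC(X,Z)
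\]
is supersmooth, and $\iSC(X,G)$ is a Fr\'echet Lie supergroup.
\end{Cor}

\begin{proof}
The adjoint of the composition is $\Ev\circ(\Id\times\Ev)$. The adjoints of the group operations are composites of evaluations with the operations of $G$.
\end{proof}

\begin{Rem}
For compact $M$, Theorem \ref{ThmMain} recovers the supermanifold of \cite{Han}. Indeed, the inverse of each of his charts is given, at every $x\in M$, by a parametrization of $Y$ applied to $\cA_x$-points. It is therefore supersmooth as a map into $\qq{L}$, so the identity from his structure to ours is supersmooth. Both structures have the same smooth curves for each $\Lambda$, so the identity is an isomorphism.

For non-compact $M$ and $n\geq1$, the two structures differ, and the locally affine one violates the exponential law already for the superpoint $S=\PR(\Lambda_2)$. To see this, let $z=f+\eta_1\eta_2\xi\in H(\Lambda_2)$, where $\xi\in\Gamma(f^\ast TN)$ has non-compact support. Then $\hat z$ maps the smooth curve $(t\eta_1,\eta_2)$ in $S(\Lambda_2)$ to $f+t\eta_1\eta_2\xi$. This curve is not smooth for the structure of \cite{Han}, since it is not stationary outside a compact subset of $M$.
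\end{Rem}

\begin{Rem}\label{RemOthers}
The proof of (d) $\Rightarrow$ (a) uses only star-shaped charts and smooth curves. It needs neither the Hausdorff property nor completeness of the model spaces. By Example \ref{ExCounter}, the set $C^\infty(\R^2\setminus\N,S^2)$ therefore carries no manifold structure modelled on locally convex spaces whose smooth curves are exactly the smooth homotopies. Consequently, the existence statements for inner Hom objects in \cite{All}, Theorem 2.28, and at the end of \cite{BK} require a restriction on $(M,N)$, even for purely even $X$ and $Y$.
\end{Rem}

\end{document}
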